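# Efficient estimation in partially linear additive models: A proof by second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Mammen and Park used smooth backfitting to construct an estimator that attains the information bound in the partially linear additive model with unknown error density. We give a simpler, self-contained proof of their theorem. The smoother is controlled by one pointwise bound for its normal equations, and the estimated score by one variance inequality. No entropy bounds are needed. The proof covers local constant and local linear fitting over the whole original range of bandwidths, under weaker moment conditions. It gives the limit law for every score kernel admitted in the original statement. This law is the efficient one for all the usual kernels. An example shows that the original statement can fail for a kernel that vanishes near the origin.

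## 1. Introduction

Additive structure in the nonparametric part of a regression model can make the parametric part much easier to estimate. Yu, Mammen and Park [15] made this precise for the model

$$Y=X^\top\beta^0+m^0(Z)+\epsilon,\qquad m^0(z)=m_1^0(z_1)+\cdots+m_d^0(z_d),\tag{1}$$

in which we have absorbed the intercept into $m^0$. The data are $n$ independent copies $(Y^i,X^i,Z^i)$ of $(Y,X,Z)$. The vector $X\in\mathbb R^p$ is square integrable, and $Z$ has a density with support $[0,1]^d$. The error is independent of $(X,Z)$ and has an unknown symmetric density $g$.

The main result of [15], Theorem 5 there, states that a one-step correction of the Gaussian profile estimator is efficient. Its proof starts from a uniform stochastic expansion of smooth backfitting, derived in an extended version of that paper along the lines of [10]. It then uses bracketing entropy twice, for a class containing the fitted functions and for a class containing the estimated score.

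In this paper we dispense with the expansion and with both entropy arguments. Given the covariates, the residuals are an affine function of the errors, and each error has little influence on the other residuals. A second moment calculation therefore replaces the estimated score by its average over $g$. A Taylor expansion of this average finishes the proof.

We obtain the limit law of the estimator under hypotheses weaker than those of [15] (Theorem 3). This yields the efficiency assertion of [15] in every case in which it is true. The qualification is unavoidable, because the assertion as printed fails for certain unusual score kernels (Section 3.3). No result of [15] is used in the proofs.

The closest work in method is the leave-one-out approach of Schick [12, 13], refined by Forrester et al. [7]. Chen, Syrgkanis and Austern [4] use the same idea for stable learning algorithms. Our variance inequality (15) is a form of their arguments and is related to the Efron–Stein inequality [6]. Analysing a profile estimator through its smoother matrix goes back to Speckman [14]; see [11] for ordinary backfitting. The least squares description of smooth backfitting and the use of compactness come from Mammen, Linton and Nielsen [10]; see also Hiabu, Mammen and Meyer [9]. Our contribution is to show that these elementary tools suffice for the estimator of [15], without undersmoothing, sample splitting or discretization.

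## 2. Semi-parametric efficiency

Write $\varphi=g'/g$, $I_g=E\varphi(\epsilon)^2$ and $\sigma^2=E\epsilon^2$. Let $\eta(Z)$ be the coordinatewise $L_2$ projection of $X$ onto the additive functions of $Z$, and put

$$U=X-\eta(Z),\qquad \Sigma=EUU^\top .$$

As the statements in [15] require, $\Sigma$ is taken to be invertible. Constants count as additive functions. The projection in [15] must also be read this way when $EX\ne0$, since the estimators are unchanged by translations of $X$.

We recall the standard calculation of the information bound [2, 15]. The score for $\beta$ is $-X\varphi(\epsilon)$. The nuisance tangent space is spanned by the functions $f(Z)\varphi(\epsilon)$ with $f$ additive, the centered even functions of $\epsilon$, and the centered functions of $(X,Z)$. The variable $-U\varphi(\epsilon)$ is orthogonal to all of these, and it differs from the score by a function of the first kind. It is therefore the efficient score, and the efficient asymptotic variance is $(I_g\Sigma)^{-1}$.

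## 3. Semi-parametric efficient estimation

The bandwidths satisfy $h_j\asymp h=n^{-\alpha}$ with $1/5\le\alpha<1/2$. We put

$$\delta=(nh)^{-1/2},\qquad \rho=\{\log n/(nh^2)\}^{1/2}.$$

Then

$$\rho\to0,\qquad h^2=O(\delta),\qquad h^{3/2}=O(\rho),\qquad h^{3/2}\rho=o(n^{-1/2}).\tag{2}$$

Bold letters denote arrays with one row for each observation. For example, $\mathbf m^0$ has entries $m^0(Z^i)$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\mathbf v\|_n=n^{-1/2}|\mathbf v|$, and $C$ for a generic constant.

### 3.1. Smooth backfitting methods

For $u,v\in[0,1]$ let

$$K_j(u,v)=K^0\Big(\frac{u-v}{h_j}\Big)\Big/\int_0^1K^0\Big(\frac{t-v}{h_j}\Big)\,dt .$$

Set $\pi_j(u,v)=1$ for local constant fitting and $\pi_j(u,v)=(1,(v-u)/h_j)^\top$ for local linear fitting. Given responses $W^i$, smooth backfitting minimizes

$$\frac1n\sum_i\int\Big\{W^i-\sum_jf_j(u_j)^\top\pi_j(u_j,Z_j^i)\Big\}^2\prod_jK_j(u_j,Z_j^i)\,du+\sum_{j\ge2}\Big(\int f_{j1}\Big)^2,\tag{3}$$

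where $f_{j1}$ is the first coordinate of $f_j$. The fitted function is $\sum_jf_{j1}(z_j)$. The last term of (3) only allocates the intercept among the components and does not affect the fit. Let $S$ be the $n\times n$ matrix that maps the responses to the fitted values at $Z^1,\dots,Z^n$.

**Assumptions A.**

- **A1.** The densities $q_j$ of $Z_j$ and $q_{jl}$ of $(Z_j,Z_l)$, $j\neq l$, are positive and continuously differentiable on $[0,1]$ and $[0,1]^2$.
- **A2.** $K^0$ is a symmetric Lipschitz probability density with compact support, which we may take to lie in $[-1,1]$.
- **A3.** The components of $\eta$ and $m^0$ have two continuous derivatives.
- **A4.** $E|\epsilon|^r<\infty$ for some $r>2$.

These follow from Assumptions A of [15], imposed there on $Y$ and on the coordinates of $X$. For A3, note that the additive projection of $Y$ is $\eta^\top\beta^0+m^0$. For A4, note that $\epsilon=Y-E(Y|Z)-\{X-E(X|Z)\}^\top\beta^0$. We do not need the exponential moment condition of [15].

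The next theorem contains all that we use about smooth backfitting.

**Theorem 1.** *Under A1 and A2 the following hold.*

*(i) With probability tending to one, $S$ is well defined, $|S_{ik}|\le C\delta^2$, and the absolute row and column sums of $S$ are at most $C$. In particular, its operator norm is at most $C$.*

*(ii) $\|S\mathbf U\|_n+\|S^\top\mathbf U\|_n=O_p(\rho)$.*

*(iii) If $m$ is additive with twice continuously differentiable components, then there are non-random functions $B_j$, depending on $n$, such that $\|B_j\|_\infty\le Ch$, $\|B_j\|_{L_1}\le Ch^2$ and*

$$\max_i\Big|\{(I-S)\mathbf m\}^i-\sum_jB_j(Z_j^i)\Big|=o_p(n^{-1/2}).$$

All proofs are in the Appendix.

### 3.2. Profiling with Gaussian error models

Let $\tilde{\mathbf X}=(I-S)\mathbf X$, $\tilde{\mathbf Y}=(I-S)\mathbf Y$ and $\hat\Sigma=n^{-1}\tilde{\mathbf X}^\top\tilde{\mathbf X}$. The profile estimator and its residuals are

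$$\hat\beta=(n\hat\Sigma)^{-1}\tilde{\mathbf X}^\top\tilde{\mathbf Y},\qquad \hat{\boldsymbol\epsilon}=\tilde{\mathbf Y}-\tilde{\mathbf X}\hat\beta .$$

The following result contains Theorem 4 of [15].

**Theorem 2.** *Under A1–A4, $\hat\Sigma\to\Sigma$ in probability, and*

$$\sqrt n(\hat\beta-\beta^0)=\Sigma^{-1}n^{-1/2}\sum_iU^i\epsilon^i+o_p(1)\ \Rightarrow\ N(0,\sigma^2\Sigma^{-1}).$$

### 3.3. Adapting to unknown error density

For a kernel $L$ and positive sequences $a$ and $b$, put $L_a=a^{-1}L(\cdot/a)$ and

$$\hat g(t)=b+\frac1n\sum_iL_a(t-\hat\epsilon^i),\qquad \hat\varphi(t)=\frac12\Big\{\frac{\hat g'}{\hat g}(t)-\frac{\hat g'}{\hat g}(-t)\Big\}.$$

With $\hat J=n^{-1}\sum_i\hat\varphi(\hat\epsilon^i)^2$, the estimator of [15] is

$$\tilde\beta=\hat\beta-(\hat J\hat\Sigma)^{-1}\frac1n\sum_i\tilde X^i\hat\varphi(\hat\epsilon^i).$$

**Assumptions B.**

- **B1.** $g$ is symmetric and absolutely continuous, and $I_g<\infty$.
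- **B2.** $L$ is a symmetric probability density whose first three derivatives are bounded and Lipschitz.
- **B3.** $a,b\to0$, $n^{1/2}hb(a\wedge b)^2\to\infty$ and $a^2/h\to\infty$.

These are Assumptions B of [15], with a logarithmic factor removed from B3.

The non-random counterparts of $\hat g$ and $\hat\varphi$ are $G=b+g*L_a$ and $\varphi_n=G'/G$. Define

$$J_n=E\varphi_n(\epsilon)^2,\qquad N_n=E\varphi_n(\epsilon)\varphi(\epsilon),\qquad \chi_n(t)=t-\frac{\varphi_n(t)+N_nt}{J_n},\qquad v_n^2=E\chi_n(\epsilon)^2 .$$

Since $G\to g$ uniformly and $G'\to g'$ in $L_1$, we have $\varphi_n(\epsilon)\to\varphi(\epsilon)$ in probability. Fatou's lemma gives $\liminf J_n\ge I_g$. As $N_n^2\le I_gJ_n$, the sequence $v_n$ is bounded. Also $E\chi_n(\epsilon)\varphi(\epsilon)=E\epsilon\varphi(\epsilon)=-1$, so $v_n^2\ge1/I_g$.

**Theorem 3.** *Assume A1–A4 and B1–B3.*

*(i) We have*

$$\sqrt n(\tilde\beta-\beta^0)=\Sigma^{-1}n^{-1/2}\sum_iU^i\chi_n(\epsilon^i)+o_p(1),\tag{4}$$

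*and $\sqrt n(\tilde\beta-\beta^0)/v_n\Rightarrow N(0,\Sigma^{-1})$. Hence*

$$\sqrt n(\tilde\beta-\beta^0)\Rightarrow N\big(0,(I_g\Sigma)^{-1}\big)\tag{5}$$

*if and only if $v_n^2\to1/I_g$.*

*(ii) If $L(0)>0$ and $L$ has bounded variation, then (5) holds. If $a=O(b)$, then (5) holds for every $L$.*

Part (ii) includes every unimodal kernel that satisfies B2. The following example shows that B1–B3 alone do not imply (5).

**Example.** Let $L$ be smooth and positive exactly on $\{1<|u|<2\}$. Put $x_k=100^{-k}$, and let $g(x)$ be proportional to $\sum_{k\ge1}x_k^2L(x/x_k)^2$. This density has compact support and finite Fisher information.

For $a=0.7x_k$, the function $g*L_a$ vanishes at $1.5x_k$ and is positive at $1.9x_k$. The integral of $(\log G)'$ between these points therefore tends to infinity as $b\to0$. Since $g$ is bounded below on that interval, the Cauchy–Schwarz inequality shows that $\int(G'/G)^2g\to\infty$ as well.

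Choose $b_k\to0$ so that the last integral exceeds $k$, and let $k=k(n)\to\infty$ slowly enough for B3. Then $J_n\to\infty$, so $v_n^2\to\sigma^2$. This limit exceeds $1/I_g$ because $g$ is not Gaussian. With $Z$ uniform and $X$ standard normal and independent of $Z$, all hypotheses of Theorem 5 of [15] hold, but (5) fails. The step in [15] that breaks down is the consistency of the estimated information.

## Appendix

### Proof of Theorem 1

*The normal equations.* Put $\psi_j=\pi_jK_j$ and $\psi_z=(\psi_j(\cdot,z_j))_{j\le d}$. The minimizers of (3) are the solutions of

$$\hat Af=\frac1n\sum_iW^i\psi_{Z^i},\qquad \hat A=\hat M+\hat T.$$

Here $\hat M$ multiplies $f_j(u)$ by $\hat M_j(u)=n^{-1}\sum_i(\pi_j\psi_j^\top)(u,Z_j^i)$, and $\hat T$ is the integral operator with kernel

$$\hat T_{jl}(u,v)=\frac1n\sum_i\psi_j(u,Z_j^i)\psi_l(v,Z_l^i)^\top\quad(j\ne l),\qquad \hat T_{jj}=1_{\{j\ge2\}}e_1e_1^\top,$$

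where $e_1$ is the first unit vector.

Let $A=M+T$ be the expectation of $\hat A$. The summands of $\hat M_j$ have size and variance $O(h^{-1})$, and those of $\hat T_{jl}$ have size and variance $O(h^{-2})$. Their Lipschitz constants are polynomial in $n$. Bernstein's inequality on a grid of polynomial size thus gives

$$\sup|\hat M_j-M_j|=O_p(h^{1/2}\rho),\qquad \sup|\hat T_{jl}-T_{jl}|=O_p(\rho).\tag{6}$$

*The inverse.* The functions $M_j$ and $T_{jl}$ are uniformly bounded. So is $M_j^{-1}$, because at least one half of each kernel window lies in $[0,1]$. At interior points, $T_{jl}\to q_{jl}e_1e_1^\top$ for $j\ne l$, and $M_j\to q_j\operatorname{diag}(1,\nu)$ with $\nu=\int t^2K^0(t)\,dt$. Second coordinates are to be omitted in the local constant case.

Call the limiting operators $M^0$ and $T^0$. By dominated convergence and (6), both $R=M^{-1}T$ and $\hat R=\hat M^{-1}\hat T$ converge in Hilbert–Schmidt norm to $R^0=(M^0)^{-1}T^0$, the latter in probability.

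Suppose that $f\in L_2$ and $(I+R^0)f=0$. Then $f=-R^0f$ is continuous, and

$$0=\langle f,(M^0+T^0)f\rangle=E\Big\{\sum_jf_{j1}(Z_j)\Big\}^2+\nu\sum_jEf_{j2}(Z_j)^2+\sum_{j\ge2}\Big(\int f_{j1}\Big)^2.$$

Thus $\sum_jf_{j1}(z_j)$ vanishes on $[0,1]^d$, each $f_{j1}$ is constant, and $f=0$. By the Fredholm alternative, $I+R^0$ is invertible. Hence $(I+R)^{-1}$ is uniformly bounded on $L_2$ for large $n$.

Now use the identity $(I+R)^{-1}=I-R+R(I+R)^{-1}R$. Since $R$ has a bounded kernel, it maps $L_1$ boundedly into $L_\infty$. It follows that, for all bounded $\gamma$,

$$|(A^{-1}\gamma)_j(u)|\le C\{|\gamma_j(u)|+\|\gamma\|_{L_1}\}.\tag{7}$$

With probability tending to one, the same argument gives (7) for $\hat A^{-1}$.

*Part (i).* We have $S_{ik}=n^{-1}\sum_j(\hat A^{-1}\psi_{Z^k})_{j1}(Z_j^i)$. By (7),

$$|S_{ik}|\le\frac Cn\Big\{1+\sum_jK_j(Z_j^i,Z_j^k)\Big\}.\tag{8}$$

The claims follow because $K_j\le C/h$, $K_j(u,v)\le2K_j(v,u)$, and $n^{-1}\sum_kK_j(u,Z_j^k)$ is an entry of $\hat M_j(u)$.

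*Part (ii).* Put $s(z,z')=\sum_j(A^{-1}\psi_{z'})_{j1}(z_j)$ and $S^0_{ik}=n^{-1}s(Z^i,Z^k)$. Since $\hat A^{-1}-A^{-1}=\hat A^{-1}(A-\hat A)A^{-1}$, (6) and (7) show that $S-S^0$ satisfies (8) with $O_p(\rho)$ in place of $C$. Its operator norm is therefore $O_p(\rho)$.

The function $s$ is additive in each argument. Given $Z^i$, the terms $s(Z^i,Z^k)U^k$ with $k\ne i$ are thus independent and centered. By (7), their second moments are $O(h^{-1})$, as one sees by integrating over $Z^i$ first. The term $k=i$ has second moment $O(h^{-2})$. Hence $E\|S^0\mathbf U\|_n^2=O(\delta^2)=O(\rho^2)$. The same calculation applies to the transpose.

*Part (iii).* Write $m=\sum_jm_j$ with $\int m_j=0$ for $j\ge2$. Let $f^m_j$ be $m_j$ in the local constant case and $(m_j,h_jm_j')^\top$ in the local linear case. Put

$$r_j(u,v)=m_j(v)-f_j^m(u)^\top\pi_j(u,v),\qquad \bar r_j(v)=\int(r_jK_j)(u,v)\,du.$$

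For the responses $m(Z^i)$, the solution of the normal equations is $f^m+\hat A^{-1}\hat\gamma$, where

$$\hat\gamma_j(u)=\frac1n\sum_i\psi_j(u,Z_j^i)\Big\{r_j(u,Z_j^i)+\sum_{l\ne j}\bar r_l(Z_l^i)\Big\}.$$

We claim that $\gamma=E\hat\gamma$ satisfies $\|\gamma\|_\infty\le Ch$ and $\|\gamma\|_{L_1}\le Ch^2$. In the local linear case this is clear, since $r_j=O(h^2)$ on the kernel window. In the local constant case, $r_j(u,v)=m_j'(u)(v-u)+O(h^2)$ there. Since $K^0$ is symmetric and $m_j'$ and $q_j$ are Lipschitz, both $\bar r_j(u)$ and $E(r_jK_j)(u,Z_j)$ are $O(h^2)$ on $[2h_j,1-2h_j]$ and $O(h)$ elsewhere. Finally, $E|\psi_j(u,Z_j)\bar r_l(Z_l)|\le C\|\bar r_l\|_{L_1}$. This proves the claim.

By (7), $f^*=A^{-1}\gamma$ obeys the same two bounds. The summands of $\hat\gamma_j$ are at most $ChK_j$ in size, so $\|\hat\gamma-\gamma\|_\infty=O_p(h^{3/2}\rho)$, as in (6). Therefore, uniformly,

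$$\hat A^{-1}\hat\gamma-f^*=\hat A^{-1}\{\hat\gamma-\gamma-(\hat A-A)f^*\}=O_p(h^{3/2}\rho)=o_p(n^{-1/2}).$$

Take $B_j=-f^*_{j1}$. ∎

### Proof of Theorem 2

From now on, $B_j$ denotes the function given by Theorem 1(iii) for $m^0$. Write $B_j^i=B_j(Z_j^i)$ and $B^i=\sum_jB_j^i$, and fix $C_0$ with $\sum_j\|B_j\|_\infty\le C_0h$. The bounds on $B_j$ give $\|\mathbf B_j\|_n=O_p(h^{3/2})$. Applying Theorem 1 to $\eta$ in the same way, we get

$$\|\tilde{\mathbf X}-\mathbf U\|_n\le\|(I-S)\boldsymbol\eta\|_n+\|S\mathbf U\|_n=O_p(\rho).\tag{9}$$

In particular, $\hat\Sigma\to\Sigma$ in probability. The next lemma removes the bias, both here and in Theorem 3.

**Lemma 1.** *Let $\kappa$ be a possibly random $C^1$ function with $\kappa(0)=0$ and $\sup_{|t|\le C_0h}|\kappa'(t)|=O_p(1)$. Then $n^{-1/2}\sum_i\tilde X^i\kappa(B_j^i)=o_p(1)$.*

*Proof.* By (9), replacing $\tilde X^i$ with $U^i$ costs $O_p(\sqrt n\rho h^{3/2})=o_p(1)$. What remains equals

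$$\int_{-C_0h}^{C_0h}\kappa'(t)\Big[n^{-1/2}\sum_iU^i\big(1_{\{t<B_j^i\}}-1_{\{t<0\}}\big)\Big]dt.$$

Since $E(U|Z_j)=0$, the expression in square brackets has second moment at most $E|U|^2$ for every $t$. The integral is thus $O_p(h)$. ∎

We have

$$\hat\beta-\beta^0=\Gamma(\mathbf m^0+\boldsymbol\epsilon),\qquad \Gamma=(n\hat\Sigma)^{-1}\tilde{\mathbf X}^\top(I-S).$$

Theorem 1 and Lemma 1 with $\kappa(t)=t$ give

$$|\Gamma|=O_p(n^{-1/2}),\qquad \Gamma\mathbf m^0=o_p(n^{-1/2}).\tag{10}$$

By (9) and Theorem 1(i)–(ii), $\|(I-S)^\top\tilde{\mathbf X}-\mathbf U\|_n=o_p(1)$. Chebyshev's inequality, given the covariates, yields

$$n^{-1/2}\tilde{\mathbf X}^\top(I-S)\boldsymbol\epsilon=n^{-1/2}\mathbf U^\top\boldsymbol\epsilon+o_p(1).$$

The central limit theorem completes the proof. ∎

### Proof of Theorem 3

Put $c=a\wedge b$ and $\Lambda=(bc^3)^{-1}$. By (2) and B3, $h^{3/2}=O(n^{-1/2}h^{-1})=o(b^3)$, so $h=o(b^2)$. Together with B3, this gives

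$$h=o(c^2),\qquad \sqrt n\,\delta^2=o(c^2),\qquad \Lambda\delta\to0,\qquad (c\sqrt n)^{-1}=o(\delta).\tag{11}$$

We first record some deterministic bounds, which hold for any vector of residuals. Let $F$ and $F_n$ be the true and empirical distribution functions of the errors, and put

$$\omega=\Lambda\Big\{\frac1n\sum_i|\hat\epsilon^i-\epsilon^i|+\int|F_n-F|\Big\}.$$

**Lemma 2.** *For large $n$ the following hold.*

*(i) $\|\hat\varphi'\|_\infty\le C\Lambda$. Changing the residuals by $t_1,\dots,t_n$ changes $\hat\varphi$ by at most $C\Lambda c^{-1}n^{-1}\sum_i|t_i|$ in supremum norm.*

*(ii) $\|\varphi_n\|_\infty\le C/c$, $\|\varphi_n'\|_\infty\le C/c^2$ and $\|\hat\varphi-\varphi_n\|_\infty\le C\omega$.*

*(iii) If $\omega\le1$, then $\|\hat\varphi'\|_\infty\le C/c^2$, and $\int|\hat\varphi''(x+t)g'(x)|\,dx\le C/c^3$ for $|t|\le a$.*

*Proof.* The quadratic $L(u)+tL'(u)+t^2\|L''\|_\infty/2$ is non-negative for all $t$. Hence $L'^2\le CL$, an inequality due to Glaeser [8]. By Jensen's inequality, $\hat g'^2\le Ca^{-3}\hat g$, so $(\hat g'/\hat g)^2\le C\Lambda\le Cc^{-4}$. Part (i) follows by differentiating $\hat g'/\hat g$ with respect to its argument and to each residual, using $\hat g\ge b$ and $|L_a^{(k)}|\le Ca^{-k-1}$.

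Apply the Cauchy–Schwarz inequality to $G^{(k)}=(\varphi g)*L_a^{(k-1)}$. Since $L^2+L'^2\le CL$, we get $(G^{(k)})^2\le Ca^{1-2k}G$ for $k=1,2$. Thus $|G^{(k)}|/G\le Cc^{-k}$, which gives the bounds on $\varphi_n$. The Lipschitz constant of $L_a^{(k)}$ is $O(a^{-k-2})$, so

$$\|\hat g^{(k)}-G^{(k)}\|_\infty\le C\omega bc^{1-k},\qquad 0\le k\le3.$$

Part (ii) follows because $\varphi_n$ is odd and $\hat g'/\hat g-\varphi_n=\{\hat g'-G'-\varphi_n(\hat g-G)\}/\hat g$.

If $\omega\le1$, the last display gives $\hat g\ge G/2$ and $|\hat g^{(k)}|/\hat g\le Cc^{-k}$ for $k=1,2$. Hence

$$|\hat\varphi'|\le Cc^{-2},\qquad |\hat\varphi''|\le C(c^{-3}+|G'''|/G).$$

Since $\|g'\|_{L_1}\le I_g^{1/2}$, only the contribution of $G'''/G$ remains to be bounded.

Two integrations by parts on $[-t,t]$ give $\int_{-t}^tL''^2\le C+\int L|L^{(4)}|\le C$ for all $t$. Therefore $\|G'''\|_{L_2}\le\|g'\|_{L_1}\|L_a''\|_{L_2}\le Ca^{-5/2}$. Next, some bounded interval carries half the mass of $L$, so within distance $Ca$ of any $y$ there is a point at which $g\le2G(y)$. Since $I_g<\infty$, the function $\sqrt g$ is Hölder continuous of order $1/2$. Consequently,

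$$g(x)\le C\{G(y)+a\}\qquad\text{for }|x-y|\le a.\tag{12}$$

Writing $g'=\varphi\sqrt g\cdot\sqrt g$, we obtain for $|t|\le a$

$$\int\frac{|G'''|}{G}(x+t)\,|g'(x)|\,dx\le\|G'''\|_{L_2}I_g^{1/2}\sup_x\frac{\sqrt{g(x)}}{G(x+t)}\le Ca^{-5/2}\Big(\frac1{\sqrt b}+\frac{\sqrt a}b\Big)\le\frac C{c^3}.\qquad∎$$

In Steps 1–3, $E$ denotes expectation given all the covariates. An $O_p$ or $o_p$ bound on such an expectation of a non-negative variable passes to the variable by Markov's inequality.

**Step 1: the residuals.** As $X$ has only two moments, we begin with a truncation. Write $\mathbf X=\mathbf X'+\mathbf X''$, where $\mathbf X''$ retains the rows with $|X^i|>h^{-1/2}$ and is zero elsewhere. Then $|\mathbf X''|=o_p(\sqrt n)$, and $\Gamma\mathbf X''=o_p(1)$ by (10). Put

$$\theta=\hat\beta-\beta^0,\qquad \boldsymbol\epsilon^*=\boldsymbol\epsilon-\mathbf X''\theta,\qquad Q_t=(I-t\Gamma\mathbf X'')^{-1}\quad(0\le t\le1).$$

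In terms of $\boldsymbol\epsilon^*$,

$$\theta=Q_1\Gamma(\mathbf m^0+\boldsymbol\epsilon^*),\qquad \hat{\boldsymbol\epsilon}=(I-S)(\mathbf m^0+\boldsymbol\epsilon^*-\mathbf X'\theta).\tag{13}$$

The conditional laws of $\boldsymbol\epsilon^*$ and $\boldsymbol\epsilon$ are at total variation distance $o_p(1)$. To see this, take $\Phi\in C_c^1(\mathbb R^n)$ with $|\Phi|\le1$, and regard $\Phi_t=\Phi(\boldsymbol\epsilon-t\mathbf X''\theta)$ as a function of $\boldsymbol\epsilon$. The chain rule gives $\partial_t\Phi_t=-(\nabla\Phi_t)^\top\mathbf X''Q_t\theta$. Integration by parts against $\prod_ig(\epsilon^i)$ then gives

$$|\partial_tE\Phi_t|\le|\operatorname{tr}(Q_t\Gamma\mathbf X'')|+E|\varphi(\boldsymbol\epsilon)^\top\mathbf X''Q_t\theta|=o_p(1),$$

uniformly in $t$ and $\Phi$. Here we used the Cauchy–Schwarz inequality with $E|\varphi(\boldsymbol\epsilon)^\top\mathbf X''|^2=I_g|\mathbf X''|^2$ and $E|\theta|^2=O_p(1/n)$.

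The vectors $\boldsymbol\epsilon^*$ and $\boldsymbol\epsilon$ differ only at indices with $|X^i|>h^{-1/2}$. By Chebyshev's inequality, these indices contribute $o_p(1)$ to the right side of (4). By the total variation bound, they also do so when $\boldsymbol\epsilon^*$ replaces $\boldsymbol\epsilon$.

It therefore suffices to prove (4) when $\theta$ and $\hat{\boldsymbol\epsilon}$ are defined by (13) with the independent errors $\boldsymbol\epsilon$ in place of $\boldsymbol\epsilon^*$. We make this replacement from now on. The identity $\tilde{\mathbf X}^\top\hat{\boldsymbol\epsilon}=0$ still holds, being an algebraic consequence of (13). So does the expansion of $\sqrt n\theta$ in Theorem 2, since $Q_1=I+o_p(1)$.

Write $\hat\epsilon^i=\epsilon^i+D^i$ and $D^i=B^i+V^i$. The vector $\mathbf D$ is affine in $\boldsymbol\epsilon$, with derivative

$$H=-S-(I-S)\mathbf X'Q_1\Gamma .$$

The number $s_k=n^{-1}(1+\sum_i|H_{ik}|)$ bounds the average effect of $\epsilon^k$ on the residuals. The rows of $(I-S)\mathbf X'$ are uniformly $O_p(h^{-1/2})$, and $\|(I-S)\mathbf X'\|_n=O_p(1)$. Theorem 1(i), (iii) and (10) now give

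$$\max_i\Big\{E(V^i)^2+\sum_kH_{ik}^2\Big\}=O_p(\delta^2),\qquad \sum_iH_{ii}^2=O_p(n\delta^4),\qquad \sum_ks_k^2=O_p(n^{-1}).\tag{14}$$

Moreover, $n^{-1}\sum_i|B^i|=O_p(h^2)=O_p(\delta)$. By Minkowski's inequality and A4,

$$\Big\{E\Big(\int|F_n-F|\Big)^2\Big\}^{1/2}\le n^{-1/2}\int\sqrt{F(1-F)}=O(n^{-1/2}).$$

Hence $E\omega^2=O_p(\Lambda^2\delta^2)=o_p(1)$.

**Step 2: averaging the score.** Let $E_k$ integrate out $\epsilon^k$ alone. The operators $\Delta_k=1-E_k$ are commuting orthogonal projections. Therefore, for any square integrable $\zeta_1,\dots,\zeta_n$,

$$E\Big(\sum_i\Delta_i\zeta_i\Big)^2=\sum_{i,k}E\{(\Delta_k\zeta_i)(\Delta_i\zeta_k)\}\le\sum_{i,k}E(\Delta_k\zeta_i)^2.\tag{15}$$

Put $\xi_i=\hat\varphi(\hat\epsilon^i)-\varphi_n(\epsilon^i)$. Lemma 2(ii) gives $|\xi_i|\le C(\omega+|D^i|/c^2)$. Since $|B^i|\le C_0h$, it follows from (11) and (14) that

$$\max_iE\xi_i^2=o_p(1).\tag{16}$$

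For $k\ne i$, Lemma 2(i) shows that $\xi_i$ is Lipschitz in $\epsilon^k$ with constant $C\Lambda(|H_{ik}|+s_k/c)$. Thus

$$\max_i\sum_{k\ne i}E(\Delta_k\xi_i)^2=O_p\big(\Lambda^2\{\delta^2+(nc^2)^{-1}\}\big)=o_p(1).$$

Apply (15) to each coordinate of $n^{-1/2}\tilde X^i\xi_i$. Since $E\varphi_n(\epsilon^i)=0$, we get

$$n^{-1/2}\sum_i\tilde X^i\{\hat\varphi(\hat\epsilon^i)-\varphi_n(\epsilon^i)-E_i\hat\varphi(\hat\epsilon^i)\}=o_p(1).$$

Define the random function $\mu(t)=\int\hat\varphi(x+t)g(x)\,dx$. If $\epsilon^i$ is replaced by $x$, the $i$th residual becomes $x+D^i+H_{ii}(x-\epsilon^i)$, and $\hat\varphi$ changes by at most $C\Lambda c^{-1}s_i|x-\epsilon^i|$. On $\{\omega\le1\}$, Lemma 2(iii), applied to the unchanged $\hat\varphi$, therefore gives

$$|E_i\hat\varphi(\hat\epsilon^i)-\mu(D^i)|\le C(c^{-2}|H_{ii}|+\Lambda c^{-1}s_i)(1+|\epsilon^i|).$$

By (14), the sum of these bounds with weights $n^{-1/2}|\tilde X^i|$ is $O_p\{\sqrt n\delta^2/c^2+\Lambda/(c\sqrt n)\}=o_p(1)$. Hence

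$$n^{-1/2}\sum_i\tilde X^i\hat\varphi(\hat\epsilon^i)=n^{-1/2}\sum_i\tilde X^i\{\varphi_n(\epsilon^i)+\mu(D^i)\}+o_p(1).\tag{17}$$

**Step 3: linearizing the average.** The function $\mu$ is odd, and

$$\mu^{(k+1)}(t)=-\int\hat\varphi^{(k)}(x+t)g'(x)\,dx,\qquad k=0,1,2.$$

By Lemma 2(ii), $\mu'(0)=-N_n+o_p(1)$. Put $\kappa(t)=\mu(t)-\mu'(0)t$. Since $\kappa''(0)=0$, Lemma 2(iii) and (11) give

$$\|\kappa''\|_\infty=O_p(c^{-2}),\qquad \tau:=\sup_{|t|\le C_0h}|\kappa''(t)|=O_p(h/c^3)=o_p(h^{-1/2}).$$

Expand $\kappa(D^i)$ at $B^i$, and then use $\kappa(x+y)-\kappa(x)-\kappa(y)=\int_0^x\int_0^y\kappa''(s+t)\,ds\,dt$ to separate the components of $B^i$. This yields

$$\Big|\kappa(D^i)-\sum_j\kappa(B_j^i)\Big|\le C_0\tau h|V^i|+\|\kappa''\|_\infty(V^i)^2+\tau\sum_{j<l}|B_j^iB_l^i|.$$

By A1, the unconditional second moment of $B_j^iB_l^i$ is at most $C\int B_j^2\int B_l^2\le Ch^6$. Using (14), the sum of the right sides with weights $n^{-1/2}|\tilde X^i|$ is therefore

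$$\tau\,O_p(\sqrt nh\delta+\sqrt nh^3)+O_p(\sqrt n\delta^2/c^2)=\tau\,O_p(h^{1/2})+o_p(1)=o_p(1).$$

Lemma 1 disposes of the terms $\kappa(B_j^i)$. So $\mu(D^i)$ may be replaced by $\mu'(0)D^i$ in (17). Finally, $\tilde{\mathbf X}^\top\hat{\boldsymbol\epsilon}=0$ gives $\tilde{\mathbf X}^\top\mathbf D=-\tilde{\mathbf X}^\top\boldsymbol\epsilon=O_p(\sqrt n)$. We conclude that

$$n^{-1/2}\sum_i\tilde X^i\hat\varphi(\hat\epsilon^i)=n^{-1/2}\sum_i\tilde X^i\{\varphi_n(\epsilon^i)+N_n\epsilon^i\}+o_p(1).\tag{18}$$

**Step 4: proof of part (i).** By Lemma 2(ii), $n^{-1}\sum_i\varphi_n(\epsilon^i)^2=J_n+O_p(n^{-1/2}c^{-2})$. Together with (16) and $\liminf J_n>0$, this shows that $\hat J/J_n\to1$ in probability.

The variables $\{\varphi_n(\epsilon^i)+N_n\epsilon^i\}/J_n$ are centered and have bounded variance. After dividing (18) by $J_n$, we may thus use (9) to replace $\tilde X^i$ by $U^i$ on its right side. Substituting the result and the expansion of $\sqrt n\theta$ into the definition of $\tilde\beta$ gives (4).

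The summand $U\chi_n(\epsilon)$ is the sum of a bounded multiple of $U\epsilon$ and of $U\varphi_n(\epsilon)/J_n$. Each satisfies Lindeberg's condition. For the second, this holds because $\varphi_n(\epsilon)/J_n$ is independent of $U$, has bounded variance, and is uniformly $O(1/c)=o(\sqrt n)$. The Lindeberg–Feller theorem now proves part (i).

**Step 5: proof of part (ii).** It suffices to show that $\limsup J_n\le I_g$. Convergence in probability then improves to $\varphi_n\to\varphi$ in $L_2(g)$, and so $\chi_n\to-\varphi/I_g$ in $L_2(g)$.

As in Bickel [1], the Cauchy–Schwarz inequality gives $G'^2\le G\cdot\{(\varphi^2g)*L_a\}$. Hence

$$J_n\le\int\varphi^2g\,w_n,\qquad w_n(x)=\int L(u)\,\frac gG(x+au)\,du.$$

If $g(x)>0$, the ratio in the last integral tends to one, uniformly for bounded $u$. By dominated convergence, it remains to show that $w_n$ is uniformly bounded and that the contribution of large $|u|$ is uniformly small.

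If $a=O(b)$, then $g/G\le C$ by (12), and both properties follow.

In the other case we use a covering argument familiar from kernel regression [5]. Choose $\ell>0$ with $L\ge L(0)/2$ on $[-\ell,\ell]$, and partition the line into intervals $P$ of length $\ell$. For $u\in P$,

$$G(x+au)\ge\tfrac12L(0)\int_Pg(x+at)\,dt.$$

So $P$ contributes at most $2\sup_PL/L(0)$ to $w_n(x)$. Both properties follow from $\sum_P\sup_PL\le\ell^{-1}+\int|L'|<\infty$. ∎

## References

[1] Bickel, P.J. (1982). On adaptive estimation. *Ann. Statist.* **10** 647–671.

[2] Bickel, P.J., Klaassen, C.A.J., Ritov, Y. and Wellner, J.A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins Univ. Press.

[3] Cuzick, J. (1992). Efficient estimates in semiparametric additive regression models with unknown error distribution. *Ann. Statist.* **20** 1129–1136. (Efficient estimation in model (1) with $d=1$.)

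[4] Chen, Q., Syrgkanis, V. and Austern, M. (2022). Debiased machine learning without sample-splitting for stable estimators. arXiv:2206.01825.

[5] Devroye, L. and Krzyżak, A. (1989). An equivalence theorem for $L_1$ convergence of the kernel regression estimate. *J. Statist. Plann. Inference* **23** 71–82.

[6] Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* **9** 586–596.

[7] Forrester, J., Hooper, W., Peng, H. and Schick, A. (2003). On the construction of efficient estimators in semiparametric models. *Statist. Decisions* **21** 109–138.

[8] Glaeser, G. (1963). Racine carrée d'une fonction différentiable. *Ann. Inst. Fourier* **13** 203–210.

[9] Hiabu, M., Mammen, E. and Meyer, J.T. (2022). Local linear smoothing in additive models as data projection. arXiv:2201.10930.

[10] Mammen, E., Linton, O. and Nielsen, J.P. (1999). The existence and asymptotic properties of a backfitting projection algorithm under weak conditions. *Ann. Statist.* **27** 1443–1490.

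[11] Opsomer, J.D. and Ruppert, D. (1999). A root-$n$ consistent backfitting estimator for semiparametric additive modeling. *J. Comput. Graph. Statist.* **8** 715–732.

[12] Schick, A. (1987). A note on the construction of asymptotically linear estimators. *J. Statist. Plann. Inference* **16** 89–105.

[13] Schick, A. (1993). On efficient estimation in regression models. *Ann. Statist.* **21** 1486–1521.

[14] Speckman, P. (1988). Kernel smoothing in partial linear models. *J. Roy. Statist. Soc. Ser. B* **50** 413–436.

[15] Yu, K., Mammen, E. and Park, B.U. (2011). Semi-parametric regression: Efficiency gains from modeling the nonparametric part. *Bernoulli* **17** 736–748. arXiv:1104.4410.
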